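\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,booktabs,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\oN}{\overline{\mathcal{N}}}
\newcommand{\tN}{\widetilde{\mathcal{N}}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\newtheorem{proposition}{Proposition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}{Theorem}

\title[Non-Linear Hawkes Processes without Contraction]{Non-Linear Hawkes Processes without Contraction:\\ Uniqueness and Limit Theorems for Almost Every Input}
\author{Claude}
\date{Autonomous unpublished manuscript}

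\begin{document}

\begin{abstract}
A non-linear Hawkes process is specified by an activation function $\Phi$, a memory function $h$ and an external input $b$. Robert and Vignoud proved that a stationary version exists when $\Phi$ is continuous with subcritical growth, and left its uniqueness open. We treat this question for non-decreasing $\Phi$. With no Lipschitz condition on $\Phi$ and no moment condition on $h$, the stationary version is unique and attracts every initial state, for all inputs outside a countable set.

If $h(t)=O(t^{-\kappa})$ for some $\kappa>1$, a functional central limit theorem holds outside a set of inputs of Hausdorff dimension at most $1/\kappa$. This set is closed when $\Phi$ is Lipschitz. For power laws with $1<\kappa<2$, the exact rate of relaxation from the empty state is obtained for almost every input. Exceptional inputs do occur. For a smooth sigmoid $\Phi$, uniqueness holds for all inputs and all memory functions of mass $\alpha$ if and only if $\alpha\sup\Phi'\le1$.
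\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A point process $N$ on $\R$ is a Hawkes process with external input $b\in\R$ if its stochastic intensity at time $t$ is
\begin{equation}\label{Int}
\Phi\left(b+\int_{(-\infty,t)}h(t-u)\,N(\diff u)\right).
\end{equation}
For a neuron, $b$ is the injected current. This paper is about the number of stationary processes satisfying~\eqref{Int}, their fluctuations, and the speed at which they are reached.

\subsection*{The Assumptions on the Parameters}
\begin{enumerate}
\item The \emph{memory function} $h:\R_+\to\R_+$ is continuous and non-increasing, with finite mass $\alpha=\int_0^\infty h(t)\diff t$. Its tail is $H(t)=\int_t^\infty h(u)\diff u$.
\item The \emph{activation function} $\Phi:\R\to(0,\infty)$ is continuous and non-decreasing, and $\beta=\limsup_{x\to+\infty}\Phi(x)/x$ satisfies $\alpha\beta<1$.
\end{enumerate}
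These assumptions hold throughout. Robert and Vignoud~\cite{RV} proved that they give the existence of a stationary Hawkes process, even without the monotonicity of $\Phi$. They left uniqueness open, and suggested that a contraction property might be needed for it. The general uniqueness results of the literature rest on one of two mechanisms.
\begin{itemize}
\item \emph{Weak feedback.} Br\'emaud and Massouli\'e~\cite{BM} assume that $\Phi$ is Lipschitz with constant $L_\Phi$ and that $\alpha L_\Phi<1$. The central limit theorems of Zhu~\cite{Zhu} and of Cheng and Wang~\cite{CW} are proved under this condition.
\item \emph{Short memory.} If $\int th(t)\diff t<\infty$, the whole past can be forgotten with positive probability. This is used in~\cite{BM} for bounded Lipschitz $\Phi$, and by Karabash~\cite{Kar} for non-decreasing $\Phi$, under further conditions on $h$ or on the modulus of continuity of $\Phi$.
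\end{itemize}
Neither applies to a steep sigmoid with a memory function of order $t^{-\kappa}$, $1<\kappa\le2$. Exponents close to $1$ are however the ones fitted to aftershock sequences and to financial data~\cite{Ogata,HBB}. In discrete time, the criterion of Johansson and \"Oberg~\cite{JO} reaches $\kappa>3/2$. Below this value, chains started from different pasts may fail to merge under any coupling~\cite{GGT}.

\subsection*{The Results}
We allow strong feedback and long memory together, and let the input vary. The central object is the \emph{response function} $\lambda(b)$, the intensity of the smallest stationary Hawkes process with input $b$. It is non-decreasing, hence regular at most points. We show that its regularity at $b$ controls the dynamics at $b$.
\begin{itemize}
\item Theorem~\ref{ThU} shows that uniqueness holds if and only if $\lambda$ is continuous at $b$, and that the process then converges from every initial state. This covers all inputs outside a countable set, with no further assumption.
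\item When $h(t)=O(t^{-\kappa})$ for some $\kappa>1$, Theorem~\ref{ThCLT} gives a functional central limit theorem for all inputs outside a set of Hausdorff dimension at most $1/\kappa$. If $\Phi$ is Lipschitz, with any constant, this set is closed and $\lambda$ is locally Lipschitz outside it, by Theorem~\ref{ThOpen}.
\item For a power law with $1<\kappa<2$ and almost every $b$, Theorem~\ref{ThRelax} shows that the mean rate at time $t$, starting from the empty state, is
\[
\lambda(b)-\lambda(b)\lambda'(b)H(t)+o(H(t)).
\]
\item Theorem~\ref{ThPT} shows that the exceptional set of Theorem~\ref{ThU} cannot be removed. For every smooth sigmoid $\Phi$ and every $\alpha>1/L_\Phi$, some completely monotone memory function of mass $\alpha$ has two stationary versions at some input. Thus the hypotheses of~\cite{RV} do not imply uniqueness, and the constant of~\cite{BM} is optimal for each such $\Phi$.
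\end{itemize}
The method needs $\Phi$ to be monotone. We do not know whether uniqueness can fail for an exact power law, and we do not claim that the bound $1/\kappa$ is optimal.

Our approach does not try to merge two trajectories. Since $h$ is non-increasing, two trajectories whose states differ by at most $\eps$ at one instant stay forever between the stationary processes with inputs $b-\eps$ and $b+\eps$. If $\lambda$ is H\"older at $b$ with exponent $\theta$, they then disagree on a set of density $O(\eps^\theta)$. Such a sparse set has long gaps, at the end of which the states differ by only $O(\eps^{\theta\kappa})$. For $\theta\kappa>1$ this replaces the missing contraction.

Paying for an error with a small increase of a parameter is the sprinkling idea of percolation theory~\cite{Grimmett}. Theorem~\ref{ThU} is an analogue of the criterion of Lebowitz and Martin-L\"of~\cite{LML} for the Ising model. The monotone coupling, the minimal stationary process and the state used below appear in~\cite{BM,Kar}. Producing non-uniqueness with widely separated time scales is an idea of Bramson and Kalikow~\cite{BK}, and Hulse~\cite{Hulse} gave an example for a binary logistic chain. Our construction also uses Russo's principle~\cite{Russo} that small influences force a sharp threshold.

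Section~\ref{SecDef} sets up the coupling and Section~\ref{SecU} proves the uniqueness theorem. Section~\ref{SecPow} treats power-law memory and Section~\ref{SecPT} constructs the phase transitions. Appendix~\ref{AppTools} states the classical results that are used, and Appendix~\ref{AppRev} compares the hypotheses with earlier ones.

\section{Definitions and Notations}\label{SecDef}
\subsection{Probability space}
All processes are driven by a Poisson process $\cP$ on $\R_+\times\R$ with Lebesgue intensity. The second coordinate is time, and $\cF_t$ is generated by the atoms up to time $t$. A simple point measure $N$ is identified with the set of its points, $N(s,t]$ is its number of points in $(s,t]$, and
\[
h*N(t)=\int_{(-\infty,t]}h(t-u)\,N(\diff u).
\]
Stationary point processes have finite intensity, and uniqueness means uniqueness in law. The norm of $L^p(\P)$ is $\|\cdot\|_p$, and $C$ is a constant that may change from line to line.

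\subsection{Hawkes SDEs}
An \emph{input function} is a locally bounded Borel function $f:\R_+\to\R$. We denote by $N^f$ the point process on $(0,\infty)$ solving
\begin{equation}\label{SDE}
N^f(\diff t)=\cP\left(\left(0,\Phi\big(f(t)+h*N^f(t-)\big)\right),\diff t\right).
\end{equation}
It is built point by point. It does not explode, since $h$ is bounded and $\Phi$ grows at most linearly. Its \emph{state} at time $s$ is the function
\[
X^f_s(u)=f(s+u)+\int_{(0,s]}h(s+u-v)\,N^f(\diff v),\qquad u\ge0 .
\]
After time $s$, the process is the solution with input function $X_s^f$ driven by the shifted Poisson process.

For a constant $b$, the process $N^b$ starts from the empty state. An \emph{initial state} is a point measure $m$ on $\R_-$ with $h*m(0)<\infty$. It corresponds to $f=b+g$, where $g(t)=\int h(t-u)\,m(\diff u)$ decreases to $0$. The stochastic intensity determines the law~\cite{Jacod}. Hence, given that its past is $m$, a Hawkes process with input $b$ has on $(0,\infty)$ the law of $N^{b+g}$.

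\begin{lemma}\label{Mono}
If $f\le f'$ on $[0,T]$, then $N^f\subset N^{f'}$ on $(0,T]$. The same is true if $\Phi$ and $h$ are also increased.
\end{lemma}
\begin{proof}
At the first point of $N^f\setminus N^{f'}$, the intensity of $N^f$ would be at most that of $N^{f'}$. This contradicts~\eqref{SDE}.
\end{proof}
The lemma is a pathwise statement, so it applies to random input functions and from random times.

\subsection{The minimal stationary processes}
The solution with input $b$ started from the empty state at time $s$ increases as $s\downarrow-\infty$. Let $\cN_b$ be its limit. Given $B>0$, choose $\nu$ and $\beta_0$ such that $\alpha\beta_0<1$ and
\[
\Phi(c+x)\le\nu+\beta_0x,\qquad x\ge0,\ c\le B+2 .
\]
The same construction with this affine function gives the stationary linear Hawkes process $\oN$, and $\cN_c\subset\oN$ for $c\le B+2$. By the cluster representation of Hawkes and Oakes~\cite{HO}, $\oN(0,1]$ has moments of all orders.

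By monotone convergence, $\cN_b$ solves the equation on the whole line, and it is contained in any other solution. It is an adapted, translation-equivariant function of $\cP$. It is therefore an ergodic stationary Hawkes process. Its state at time $s$ is
\[
\cX_{b,s}(u)=b+\int_{(-\infty,s]}h(s+u-v)\,\cN_b(\diff v).
\]
\begin{definition}
The response function is $\lambda(b)=\E(\cN_b(0,1])$.
\end{definition}
The sets $\cN_b$ increase with $b$, so $\lambda$ is non-decreasing.

\section{Uniqueness of Stationary Hawkes Processes}\label{SecU}
\subsection{A Sandwich Property}
\begin{lemma}\label{Sand}
Let $T\in(0,\infty]$. If $|X^f_s-\cX_{c,s}|\le\eps$ on $[0,T]$, then
\[
\cN_{c-\eps}\subset N^f\subset\cN_{c+\eps}\quad\text{on }(s,s+T].
\]
\end{lemma}
\begin{proof}
Since $\cN_{c-\eps}\subset\cN_c\subset\cN_{c+\eps}$, we have $\cX_{c-\eps,s}\le\cX_{c,s}-\eps$ and $\cX_{c,s}+\eps\le\cX_{c+\eps,s}$. Apply Lemma~\ref{Mono} from time $s$.
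\end{proof}

The next lemma provides a time $s$ at which this can be used. Let $R=\sum_{n\ge1}(\beta_0h)^{*n}$, which is integrable. For a non-increasing $g:\R_+\to\R_+$, put $y=g+R*g$, so that
\begin{equation}\label{yb}
y(t)\le Cg(t/2)+g(0)\int_{t/2}^\infty R(u)\diff u.
\end{equation}
\begin{lemma}\label{Quiet}
Let $c\le B+2$. Then $\E(N^{c+g}(0,t])\le C(1+g(0))t$. Moreover, for $\eps,\delta>0$ there is an integer $\ell$, independent of $c$ and $g$, with the following property. For $t\ge\ell$, with probability at least
\[
1-\delta-\frac2\eps\sum_{j=0}^{\ell-1}y(t-j),
\]
there is $s\le t$ such that $X^{c+g}_s$ and $\cX_{c,s}$ take their values in $[c,c+\eps]$.
\end{lemma}
\begin{proof}
Solve the affine equation on $(0,\infty)$ with the past of $\oN$ and the additional input $g$. The solution contains $N^{c+g}$. It is the disjoint union of $\oN$ and of a set $D\subset(0,\infty)$ with stochastic intensity $\beta_0(g(t)+h*D(t-))$. The mean of $g(t)+h*D(t)$ solves the renewal equation $y=g+\beta_0h*y$, so it equals $y(t)$. This gives the first claim.

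For large $T$, the event $\int_{(-\infty,0]}h(T-u)\,\oN(\diff u)\le\eps/2$ has positive probability. Given $\cF_0$, the event $\oN(0,T]=0$ has positive probability. Hence $\P(h*\oN(0)\le\eps/2)>0$. By ergodicity there is $\ell$ such that, with probability at least $1-\delta$, one of the times $s=t-j$, $0\le j<\ell$, satisfies $h*\oN(s)\le\eps/2$. Markov's inequality bounds $g+h*D$ by $\eps/2$ at all these times, up to the stated error. Finally, both states are non-increasing functions of $u$, bounded below by $c$.
\end{proof}

\subsection{Uniqueness Theorem}
\begin{theorem}\label{ThU}
There is a unique stationary Hawkes process with input $b$ if and only if $\lambda$ is continuous at $b$. In particular, uniqueness holds for all $b$ outside a countable set. For such an input, the solution $N$ starting from any initial state satisfies, for every $T>0$,
\[
\lim_{t\to\infty}\P\big(N=\cN_b\text{ on }(t,t+T]\big)=1,\qquad \lim_{t\to\infty}\frac{N(0,t]}{t}=\lambda(b)\ \text{ a.s.}
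\]
\end{theorem}
\begin{proof}
Write $N=N^{b+g}$, where $g$ decreases to $0$. By~\eqref{yb}, $y(t)\to0$. Lemmas~\ref{Quiet} and~\ref{Sand} show that, for every $\eps>0$, almost surely,
\[
\cN_{b-\eps}\subset N\subset\cN_{b+\eps}\quad\text{after some finite time.}
\]
The process $\cN_b$ satisfies the same inclusions. Therefore
\[
\limsup_{t\to\infty}\P\big(N\ne\cN_b\text{ on }(t,t+T]\big)\le T\big(\lambda(b+\eps)-\lambda(b-\eps)\big),
\]
and by the ergodic theorem the limit points of $N(0,t]/t$ lie in $[\lambda(b-\eps),\lambda(b+\eps)]$. If $\lambda$ is continuous at $b$, both limits follow. Now take as initial state the past of any stationary Hawkes process, independent of $\cP$. The law of $N$ on $(t,t+T]$, shifted back to the origin, does not depend on $t$. It is thus the law of $\cN_b$ on $(0,T]$.

For the converse, put $\cN_{b-}=\bigcup_{c<b}\cN_c$ and $\cN_{b+}=\bigcap_{c>b}\cN_c$. By dominated convergence, the stochastic intensity of $\cN_c$ tends to $\Phi(b+h*\cN_{b\pm}(t-))$ as $c\to b\pm$. Almost surely, no atom of $\cP$ lies on the graph of a given predictable process. Hence $\cN_{b-}$ and $\cN_{b+}$ are stationary Hawkes processes with input $b$. Their intensities are $\lambda(b-)$ and $\lambda(b+)$.
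\end{proof}

\section{The Case of Power-Law Memory}\label{SecPow}
In this section $h(t)=O(t^{-\kappa})$ for some $\kappa>1$. We put $\gamma=\kappa-1$, so that $H(t)=O(t^{-\gamma})$.

\subsection{Regular Inputs}
\begin{definition}
An input $b$ is \emph{regular} if, for some $\theta>1/\kappa$,
\[
\lambda(b+\eps)-\lambda(b-\eps)=O(\eps^\theta)\quad\text{as }\eps\downarrow0.
\]
Otherwise it is \emph{critical}.
\end{definition}
We need estimates that are uniform near a regular input. Fix $B,K>0$ and $\theta\in(1/\kappa,1]$. For $0<r\le1$, let
\[
\cB_r=\big\{b\in[-B,B]:\lambda(b+\eps)-\lambda(b-\eps)\le K\eps^\theta\text{ for all }\eps\in[r,1]\big\}
\]
and $\cA_r=\cB_r+[-r,r]$. These sets increase with $r$. For suitable $B,K,\theta$, a given regular input belongs to all of them. If $c\in\cA_r$ and $r\le\eps\le1/2$, then
\begin{equation}\label{Clos}
c\pm\eps\in\cA_{2\eps}\quad\text{and}\quad\lambda(c+\eps)-\lambda(c-\eps)\le K(2\eps)^\theta.
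\end{equation}
Below, constants do not depend on $r$, on $c\in\cA_r$ or on time. An event depending on $(r,c)$ is \emph{overwhelming} if its complement has probability $O(r^p)$ for every $p$, uniformly in $c\in\cA_r$.

\begin{lemma}\label{Sparse}
If $D$ is a finite set and $I$ is an interval of length $|I|$, then
\begin{equation}\label{Sp1}
\inf_{s\in I}h*D(s)\le C\left(\frac{\#D}{|I|}\right)^{\kappa}.
\end{equation}
If $D$ is a stationary point process with intensity $d$, then, for $z>0$,
\begin{equation}\label{Sp2}
\P(h*D(0)>z)\le Cd\,z^{-1/\kappa}.
\end{equation}
\end{lemma}
\begin{proof}
We have $\min(h*D,z)\le\min(h,z)*D$ and $\int_0^\infty\min(h(t),z)\diff t\le Cz^{1-1/\kappa}$. Taking expectations gives~\eqref{Sp2}. For~\eqref{Sp1}, let $z$ be the infimum and integrate over $I$. This gives $|I|z\le C\#D\,z^{1-1/\kappa}$.
\end{proof}

Let $\mu$ be the measure such that $h(t)=\mu((t,\infty))$. For a measure $\pi$ on $\R_-$, Fubini's theorem gives
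\begin{equation}\label{Fub}
\int h(s-u)\,\pi(\diff u)=\int_{(s,\infty)}\pi(s-v,0]\,\mu(\diff v),\qquad
\int_{(s,\infty)}v\,\mu(\diff v)=sh(s)+H(s).
\end{equation}

\subsection{Coupling Properties}
Let $\widetilde\cP$ be equal to $\cP$ at positive times and independent of $\cP$ at negative times. Let $(\tN_c)$ be the stationary processes built from $\widetilde\cP$. They are independent of $\cF_0$.
\begin{definition}
For $a>0$, Property $\mathrm C(a)$ holds if the following event is overwhelming:
\[
\tN_{c-r}\subset\cN_c\subset\tN_{c+r}\quad\text{on }(r^{-1/a},\infty).
\]
\end{definition}
This property becomes stronger as $a$ increases. We first prove it for $a<\gamma$ by comparing extreme states, and then improve the exponent.

\begin{proposition}\label{First}
For every $a\in(0,\gamma)$, Property $\mathrm C(a)$ holds, and the event
\begin{equation}\label{Empty}
\cN_{c-r}\subset N^c\subset\cN_c\quad\text{on }(r^{-1/a},\infty)
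\end{equation}
is overwhelming.
\end{proposition}
\begin{proof}
We may assume that $r$ is small. Choose $a_1\in(a,\gamma)$ and $\eta>0$ with $1/a_1+2\eta/\gamma+\eta\le1/a$. Put
\[
A=r^{-\eta},\qquad g(t)=A(1+t)^{-\gamma},\qquad T=A^{2/\gamma}r^{-1/a_1}.
\]

\noindent{\sc Step 1}. An envelope.

The variable $\Xi=\sup_{n\ge1}\oN(-n,0]/n$ has moments of all orders, by the maximal ergodic theorem. By~\eqref{Fub}, $\cX_{c,0}\le c+\Xi(h+H)$. Hence the event
\[
\Omega_0=\{c\le\cX_{c,0}\le c+g\}
\]
is overwhelming.

The function $X^{c+g}_s-X^c_s$ is non-negative and non-increasing. Its value at $0$ is
\[
Z(s)=g(s)+h*(N^{c+g}\setminus N^c)(s).
\]
On $\Omega_0$ we have $X^c_s\le\cX_{c,s}\le X_s^{c+g}$ for all $s\ge0$. So, on $\Omega_0$, Lemma~\ref{Sand} gives
\begin{equation}\label{Trap}
Z(s)\le\eps\ \Longrightarrow\ N^{c+g}\setminus N^c\subset D_\eps\text{ on }(s,\infty),\quad\text{where }D_\eps=\cN_{c+\eps}\setminus\cN_{c-\eps}.
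\end{equation}

\noindent{\sc Step 2}. With probability at least $1/2$, $Z(s)\le r$ for some $s\le T$.

Let $\eps_0\le1/2$ be a constant, to be chosen, and put
\[
\eps_k=2^{-k}\eps_0,\qquad t_k=2^{k/a_1}A^{2/\gamma},\qquad E_k=\{Z(s)\le\eps_k\text{ for some }s\le t_k\}.
\]
Assume that $\eps_k\ge r$. On $\Omega_0\cap E_k$, Relation~\eqref{Trap} gives
\[
Z(t_{k+1})\le g(t_{k+1})+h(t_{k+1}-t_k)N^{c+g}(0,t_k]+h*D_{\eps_k}(t_{k+1}).
\]
By Lemma~\ref{Quiet}, the sum of the first two terms has mean at most $CAt_k^{-\gamma}=CA^{-1}2^{-k\gamma/a_1}$. We apply Markov's inequality to this sum, and~\eqref{Sp2} and~\eqref{Clos} to the last term, both at level $\eps_k/4$. This gives
\[
\P(\Omega_0\cap E_k\setminus E_{k+1})\le\frac{C}{A\eps_0}2^{-k(\gamma/a_1-1)}+C\eps_k^{\theta-1/\kappa}.
\]
Since $\theta>1/\kappa$, we can fix $\eps_0$ so that the last terms have sum at most $1/8$. The sum of the other terms tends to $0$ with $r$.

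We have $\int_t^\infty R\le\sum_nn(\alpha\beta_0)^{n-1}\beta_0H(t/n)\le Ct^{-\gamma}$, so $y(t)\le CAt^{-\gamma}$ by~\eqref{yb}. Lemma~\ref{Quiet}, with $\delta=1/8$ and $t=t_0$, gives $\P(E_0)\ge7/8-o(1)$. Let $k$ be the first index with $\eps_k\le r$. Then $t_k\le T$ and $\P(E_k)\ge3/4-o(1)$, which proves the claim.

\noindent{\sc Step 3}. Repeated trials.

Shift the event of Step~2 to each of the intervals $(iT,(i+1)T]$, $0\le i<\lfloor A\rfloor$. Each shifted event depends only on $\cP$ in its interval. These events are thus independent, and their union is overwhelming. By Step~1 and a union bound, it is also overwhelming that the states of $\cN_c$ and $\tN_c$ lie between $c$ and $c+g$ at all the times $iT$. The same then holds for $N^c\subset\cN_c$.

On both events there is a time $s\le AT\le r^{-1/a}$ at which these three states differ by at most $r$. Lemma~\ref{Sand}, applied to $\widetilde\cP$ and to $\cP$, gives the two claims.
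\end{proof}

For $t\ge0$, we measure the fluctuation of the influence of the past by
\[
G_c(t)=\sup_{s\ge t}\left|\int_{(-\infty,0]}h(s-u)\,\cN_c(\diff u)-\lambda(c)H(s)\right|.
\]
\begin{proposition}\label{Mom}
Assume $\mathrm C(a)$, with $\theta a\ne1/2$. Put $\zeta=\min(\theta a,1/2)$ and $\delta_t=t^{-\zeta}+r^\theta$. For $p\ge2$, $c\in\cA_r$ and $t\ge1$,
\begin{align}
\big\|\E(\cN_c(t,t+1]\mid\cF_0)-\lambda(c)\big\|_p&\le C(t^{-\theta a}+r^\theta),\label{M1}\\
\Big\|\sup_{s\le t}|\cN_c(0,s]-\lambda(c)s|\Big\|_p&\le Ct\delta_t,\label{M2}\\
\|G_c(t)\|_p&\le Ct^{-\gamma}\delta_t,\label{M3}\\
\big\|(\cN_c\triangle\tN_c)(0,t]\big\|_p&\le Ct\delta_t.\label{M4}
\end{align}
\end{proposition}
\begin{proof}
Let $\eps=\max(t^{-a},r)$. Then $c\in\cA_\eps$ and $t\ge\eps^{-1/a}$. By $\mathrm C(a)$,
\begin{equation}\label{Incl}
\tN_{c-\eps}\subset\cN_c\subset\tN_{c+\eps}\quad\text{on }(t,\infty)
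\end{equation}
outside an event of probability $O(\eps^{2p})$. By the Cauchy--Schwarz inequality and the domination by the linear process, this event contributes at most $C\eps u$ to the $L^p$ norm of a number of points in an interval of length $u\ge1$.

The outer terms of~\eqref{Incl} are independent of $\cF_0$. With~\eqref{Clos}, this gives~\eqref{M1} when $\eps\le1/2$. The bound is trivial when $\eps>1/2$.

Now apply Inequality~\eqref{PUW} to $\xi_k=\cN_c(k-1,k]-\lambda(c)$. By~\eqref{M1},
\[
\sqrt n\sum_{j\le n}j^{-3/2}\|\E(S_j\mid\cF_0)\|_p\le C\sqrt n\sum_{j\le n}j^{-3/2}\Big(\sum_{k\le j}k^{-\theta a}+jr^\theta\Big)\le Cn\delta_n .
\]
This gives~\eqref{M2} along the integers, and then for all times because $\cN_c(0,s]$ is monotone in $s$.

By~\eqref{Fub}, $G_c(t)\le\int_{(t,\infty)}\sup_{w\le v}|\cN_c(-w,0]-\lambda(c)w|\,\mu(\diff v)$. By~\eqref{M2} and stationarity, the integrand has norm at most $Cv\delta_t$. Relation~\eqref{M3} follows.

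Finally, let $\eps\le1/2$. When~\eqref{Incl} holds, $\cN_c\triangle\tN_c\subset\tN_{c+\eps}\setminus\tN_{c-\eps}$ on $(t,\infty)$. We use~\eqref{Clos}, and~\eqref{M2} at the inputs $c\pm\eps\in\cA_{2\eps}$, to get
\[
\big\|(\cN_c\triangle\tN_c)(t,2t]\big\|_p\le C(t^{1-\zeta}+\eps^\theta t)\le Ct\delta_t .
\]
This is again trivial when $\eps>1/2$. Summing over dyadic intervals gives~\eqref{M4}.
\end{proof}

\begin{proposition}\label{Boot}
Property $\mathrm C(a)$ holds for every $a<\kappa/2$. In particular, \eqref{M1} holds for some $a$ with $\theta a>1/2$, and \eqref{M2}--\eqref{M4} hold with $\zeta=1/2$.
\end{proposition}
\begin{proof}
Assume $\mathrm C(a)$, with $\theta a\ne1/2$, and let $a'<\kappa\zeta$. Put $2t=r^{-1/a'}$ and $\Delta=(\cN_c\triangle\tN_c)\cap(0,2t]$. Let $\widetilde G_c$ be the analogue of $G_c$ for $\tN_c$. At a time $s\in[t,2t]$, the states of $\cN_c$ and $\tN_c$ differ by at most
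\[
G_c(t)+\widetilde G_c(t)+h*\Delta(s).
\]
By~\eqref{M3}, \eqref{Sp1} and~\eqref{M4}, the infimum of this quantity over $s\in[t,2t]$ has $L^p$ norm at most
\[
C(t^{-\gamma}\delta_t+\delta_t^\kappa)\le C\delta_t^\kappa\le C\big(r^{\kappa\zeta/a'}+r^{\kappa\theta}\big),
\]
where we used $1/t\le\delta_t$. Both exponents are larger than $1$, and $p$ is arbitrary. So it is overwhelming that the infimum is smaller than $r$. Lemma~\ref{Sand} then gives $\mathrm C(a')$.

Let $a^*$ be the supremum of the $a$ for which $\mathrm C(a)$ holds. It is positive by Proposition~\ref{First}, and we have shown that $a^*\ge\min(\kappa\theta a^*,\kappa/2)$. Since $\kappa\theta>1$, we get $a^*\ge\kappa/2$, and thus $\theta a^*>1/2$.
\end{proof}

\subsection{Limit Theorems}
\begin{theorem}\label{ThCLT}
Assume that $h(t)=O(t^{-\kappa})$ with $\kappa>1$. The set of critical inputs has Hausdorff dimension at most $1/\kappa$. At a regular input $b$ the stationary Hawkes process is unique, the limit
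\[
\sigma^2=\lim_{n\to\infty}\frac1n\operatorname{Var}(\cN_b(0,n])
\]
exists in $[\lambda(b),\infty)$, and
\[
\left(\frac{\cN_b(0,nt]-\lambda(b)nt}{\sigma\sqrt n},\ 0\le t\le1\right)
\]
converges in distribution to a standard Brownian motion.
\end{theorem}
\begin{proof}
Let $\theta>1/\kappa$. At a critical input, the Stieltjes measure $\diff\lambda$ has infinite upper $\theta$-density. The set of such points has zero $\theta$-dimensional Hausdorff measure, see Theorem~6.9 of~\cite{Mattila}.

At a regular input $b$, uniqueness follows from Theorem~\ref{ThU}. Choose $B,K,\theta$ so that $b\in\cA_r$ for all $r$. We let $r\to0$ in~\eqref{M1}, with $\theta a>1/2$. The ergodic sequence $\xi_k=\cN_b(k-1,k]-\lambda(b)$ then satisfies Condition~\eqref{MW}. This gives the existence of $\sigma^2$ and the invariance principle. Non-integer times are handled by monotonicity.

For the lower bound, add to $\cP$ an atom at a time $s\in(0,n]$, below the stochastic intensity. By Lemma~\ref{Mono}, this increases $\cN_b(0,n]$ by at least $1$. Formula~\eqref{CO} gives $\operatorname{Var}(\cN_b(0,n])\ge n\lambda(b)$.
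\end{proof}

\begin{theorem}\label{ThRelax}
Assume that $t^\kappa h(t)$ has a finite positive limit, with $1<\kappa<2$. If $\lambda$ is differentiable at $b$, which is the case for almost every $b$, then
\[
\lim_{t\to\infty}\frac{\lambda(b)-\E(N^b(t,t+1])}{H(t)}=\lambda(b)\lambda'(b).
\]
\end{theorem}
\begin{proof}
The input $b$ is regular with $\theta=1$. Put $r=\lambda(b)H(t)$, which is of order $t^{-\gamma}$, and $c=b-r\in\cA_r$. We compare $N^b$ with $\cN_c$ near time $t$. Since $1<\kappa<2$, we can fix $a$ with
\[
\gamma/\kappa<a<\min(\gamma,1/2).
\]
The proof of~\eqref{M4}, with~\eqref{Empty} in place of $\mathrm C(a)$, gives $\|(\cN_b\setminus N^b)(0,t]\|_p\le Ct^{1-a}$. By~\eqref{M2} with $\zeta=1/2$, the same bound holds for $\cN_b\setminus\cN_c$. It thus holds for the size of $\Delta=(N^b\triangle\cN_c)\cap(0,t]$.

Fix $\eta\in(0,1/2)$ and put $t'=(1-\eta)t$. For $s\in[t',t]$ and $s+u\le t+1$,
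\[
|X^b_s(u)-\cX_{c,s}(u)|\le|r-\lambda(c)H(s+u)|+G_c(t')+h*\Delta(s).
\]
The first term is at most $2\eta r$ for large $t$, because $\lambda(c)\to\lambda(b)$ and $(1-\eta)^{-\gamma}<1+2\eta$. By~\eqref{M3} and~\eqref{Sp1}, the infimum over $s$ of the sum of the other two has $L^p$ norm $O(t^{-a\kappa})$, and $a\kappa>\gamma$. Lemma~\ref{Sand} shows that
\[
\cN_{c-3\eta r}\subset N^b\subset\cN_{c+3\eta r}\quad\text{on }(t,t+1],
\]
outside an event of probability $O(t^{-p})$ for every $p$. Therefore
\[
\lambda(b-(1+3\eta)r)-o(r)\le\E(N^b(t,t+1])\le\lambda(b-(1-3\eta)r)+o(r).
\]
We let $t\to\infty$ and then $\eta\to0$.
\end{proof}

\subsection{Lipschitz Activation Function}
\begin{theorem}\label{ThOpen}
Assume that $h(t)=O(t^{-\kappa})$ with $\kappa>1$, and that $\Phi$ is Lipschitz. Then $\lambda$ is Lipschitz in a neighborhood of every regular input. In particular, the set of critical inputs is closed.
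\end{theorem}
\begin{proof}
{\sc Step 1}. There is $C_1$ such that, for $r\le1/2$ and $c\in\cA_r$,
\begin{equation}\label{Slope}
\lambda(c+r)-\lambda(c)\le C_1r.
\end{equation}
Put $T=r^{-2\theta}$ and $D=\cN_{c+r}\setminus\cN_c$. By~\eqref{Sp1} and~\eqref{Clos},
\[
\inf_{s\in[T,2T]}h*D(s)\le C\left(\frac{D(0,2T]}{T}\right)^\kappa+G_c(T)+G_{c+r}(T)+Cr^\theta H(T).
\]
By~\eqref{M2} and~\eqref{M3} with $\zeta=1/2$, the right-hand side has $L^p$ norm $O(r^{\theta\kappa})$. It is thus overwhelming that $h*D(s)\le r$ for some $s\in[T,2T]$.

Let $N'$ be the solution with input function $\cX_{c,0}+2r$. At such a time $s$, its state is at least $\cX_{c,s}+2r\ge\cX_{c+r,s}$. Hence $\cN_{c+r}\subset N'$ on $(2T,\infty)$, and
\[
T\lambda(c+r)\le\E(N'(2T,3T])+CTr.
\]
Given $\cF_0$, the law of $N'$ on $(0,3T]$ has a density $\mathcal L$ with respect to that of $\cN_c$. Since $Tr^2\le1$, Inequality~\eqref{Gir} gives $\|\mathcal L-1\|_2\le Cr\sqrt T$. With~\eqref{M2},
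\[
\E(N'(2T,3T])-T\lambda(c)=\E\Big((\mathcal L-1)\big(\cN_c(2T,3T]-T\lambda(c)\big)\Big)\le CTr .
\]
This proves~\eqref{Slope}.

\noindent{\sc Step 2}. Induction on the scale.

Let $b_0$ be regular. Choose $\theta\in(1/\kappa,1)$ and $K$ such that $\lambda(b_0+\eps)-\lambda(b_0-\eps)\le K\eps^\theta/2$ for $\eps\le2$, and put $B=|b_0|+1$. Since $\theta<1$, there is $r_0\le1/2$ such that $2C_1r\le K(r/2)^\theta$ for $r\le r_0$.

If $|b-b_0|\le r_0$, then $b\in\cB_{r_0}$. If $b\in\cB_r$ with $r\le r_0$, then~\eqref{Slope}, at $c=b-r$ and at $c=b$, gives
\[
\lambda(b+r)-\lambda(b-r)\le K(r/2)^\theta,
\]
so that $b\in\cB_{r/2}$. Hence $b\in\cB_r$ for all $r$, and~\eqref{Slope} holds at $c=b$ for all $r\le1/2$.
\end{proof}

\section{Phase Transitions}\label{SecPT}
In this section $\Phi$ is a \emph{smooth sigmoid}. This means that $\Phi$ is $C^1$, that $\phi=\sup\Phi$ and $L_\Phi=\sup\Phi'$ are finite, and that $x\Phi'(x)\to0$ as $x\to+\infty$. The logistic function is an example. All solutions are then contained in the Poisson process $\Pi=\cP((0,\phi),\cdot)$.

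The memory function now varies, and we write $\lambda_h$ for the response function. For $M\ge1$, let
\[
\rho_M(t)=\frac2M\left(1+\frac tM\right)^{-3},
\]
a probability density. Let $\cH$ be the set of finite sums $\sum w_i\rho_{M_i}$ with $w_i\ge0$. For $h\in\cH$ the tail $H$ is integrable, and
\begin{equation}\label{Dil}
h(t/\tau)\le\tau^3h(t),\qquad\tau\ge1 .
\end{equation}

\subsection{The Susceptibility}
Adding a point at time $0$ to $N^f$ creates the set of extra points $D=\{0\}\cup(N^{f+h}\setminus N^f)$. Put
\[
q_T(f)=\E(D[0,T]),\qquad q(f)=\lim_{T\to\infty}q_T(f),\qquad W_t=\int_{[0,t]}H(t-s)\,D(\diff s).
\]
We have $q_T\le1+\phi T$. Two solutions whose parameters $(f,h)$ are uniformly close on $[0,T]$ coincide there with probability close to $1$. Hence $q_T$ is uniformly continuous in $(f,h)$ for the uniform norm on $[0,T]$.

\begin{lemma}
Let $N'$ be a point process on $(0,S]$ with a bounded stochastic intensity $(\Lambda'_s)$, and let $X'_s(u)=f(s+u)+\int_{(0,s]}h(s+u-v)N'(\diff v)$. Then
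\begin{equation}\label{Duh}
\E(N'(0,S])-\E(N^f(0,S])=\E\int_0^S\big(\Lambda'_s-\Phi(X'_s(0))\big)\,q_{S-s}(X'_s)\diff s.
\end{equation}
\end{lemma}
\begin{proof}
Let $V_s$ be $N'(0,s]$ plus the mean number of points in $(0,S-s]$ of the solution with input function $X'_s$. Then $V_0=\E(N^f(0,S])$ and $V_S=N'(0,S]$. At a point $s$ of $N'$, the process $V$ jumps by $q_{S-s}(X'_{s-})$. Conditioning on the first point of the solution shows that, between the points of $N'$, it is absolutely continuous with derivative $-\Phi(X'_s(0))q_{S-s}(X'_s)$. It remains to take expectations.
\end{proof}

\begin{lemma}\label{qb}
For $h\in\cH$ there is $C$ such that, for all $f$ and $T_0>0$, the following hold.
\begin{enumerate}
\item[(a)] There is $T\le T_0$, depending on $f$, with $\E(W_T)\le CT_0^{-1/2}$.
\item[(b)] $q(f)\le C$ and $q(f)-q_{T_0}(f)\le CT_0^{-1/2}$. In particular, $q$ is continuous for locally uniform convergence.
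\item[(c)] If $f$ is $\cF_0$-measurable and $f'$ is predictable, then
\[
\E\big((N^f\triangle N^{f'})(0,S]\big)\le C\,\E\int_0^S|f(t)-f'(t)|\diff t.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The stochastic intensity $\Lambda_t$ of $D$ is at most $\min(\phi,L_\Phi\,h*D(t-))$. So a point $t$ of $D$ is the last one with conditional probability at least $\exp(-L_\Phi W_t)$. At most one point is the last, and $W$ jumps by $H(0)$. Hence
\[
\int_0^\infty\E\big(\Lambda_te^{-L_\Phi W_t}\big)\diff t\le e^{L_\Phi H(0)} .
\]
Since $D\subset\{0\}\cup\Pi$ and $H$ is bounded and integrable, $\E(\exp(L_\Phi W_t))\le C$. The Cauchy--Schwarz inequality gives $\int_0^\infty\E(\Lambda_t)^2\diff t\le C$. Now $\E(W_t)=H(t)+\int_0^tH(t-s)\E(\Lambda_s)\diff s$, so Young's inequality gives $\int_0^\infty\E(W_t)^2\diff t\le C$. This proves~(a).

At time $T$, the states of $N^{f+h}$ and $N^f$ differ by a function with integral $W_T$. Relation~\eqref{Duh}, applied after time $T$, gives for $S\ge T_0$
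\[
q_S(f)\le q_T(f)+L_\Phi\E(W_T)\sup q_S\le q_{T_0}(f)+CT_0^{-1/2}\sup q_S .
\]
For a fixed large $T_0$, this bounds $\sup q_S$ uniformly in $S$. Letting $S\to\infty$ then gives~(b).

For~(c), both processes lie between $N^{f\wedge f'}$ and $N^{f\vee f'}$. Apply~\eqref{Duh} with each of these as $N'$.
\end{proof}

For $h\in\cH$, and with $\cX=\cX_{b,0}$, define
\[
\chi_h(b)=\E\big(\Phi'(\cX(0))\,q(\cX)\big),\qquad\psi_h(b)=\E\big(\Phi(\cX(0))\,q(\cX)\big).
\]
\begin{proposition}\label{Susc}
For $h\in\cH$, the function $\lambda_h$ is differentiable and $\lambda_h'=\chi_h$. For a compact interval $I$, there is $C_I$, independent of $h\in\cH$, such that $\psi_h\le C_I(1+\chi_h)$ on $I$.
\end{proposition}
\begin{proof}
Let $N'$ be a stationary point process with a bounded, jointly stationary, stochastic intensity $\Lambda'$. Put $X'(u)=c+\int_{(-\infty,0]}h(u-v)N'(\diff v)$. By Lemma~\ref{qb}(c) and the integrability of $H$, the solution with input function $X'$ has $\lambda_h(c)S+O(1)$ points in $(0,S]$ on average. We apply~\eqref{Duh} given the past, divide by $S$ and let $S\to\infty$. This gives
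\begin{equation}\label{Stat}
\E(N'(0,1])-\lambda_h(c)=\E\Big(\big(\Lambda'_0-\Phi(X'(0))\big)q(X')\Big).
\end{equation}
With $N'=\cN_b$ and $c=b+\eps$, we obtain
\[
\lambda_h(b+\eps)-\lambda_h(b)=\E\Big(\big(\Phi(\cX(0)+\eps)-\Phi(\cX(0))\big)q(\cX+\eps)\Big).
\]
Lemma~\ref{qb}(b) gives the first claim.

Now take $c=b$, and let $N'$ be the image of $\cN_b$ under $t\mapsto t/\tau$, with $\tau>1$. Put $x=\cX(0)-b$. Then $N'$ has intensity $\tau\lambda_h(b)$, and $\Lambda_0'=\tau\Phi(b+x)$. By~\eqref{Dil}, $\cX\le X'\le b+\tau^3(\cX-b)$. So~\eqref{Stat} gives
\[
(\tau-1)\lambda_h(b)\ge\E\Big(\big(\tau\Phi(b+x)-\Phi(b+\tau^3x)\big)q(X')\Big).
\]
We divide by $\tau-1$ and let $\tau\downarrow1$. By dominated convergence,
\[
\psi_h(b)\le\phi+\E\big(3x\Phi'(b+x)q(\cX)\big).
\]
There is $A$ such that $3x\Phi'(b+x)\le\frac12\Phi(b+x)+A\Phi'(b+x)$ for all $x\ge0$ and $b\in I$. Hence $\psi_h\le2\phi+2A\chi_h$ on $I$.
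\end{proof}

\subsection{Adding a Slow Component}
\begin{proposition}\label{Slow}
Let $h_0\in\cH$, $w>0$ and $h=h_0+w\rho_M$. Let $M\to\infty$ along a sequence, with inputs $b_M$ such that $b_M\to b$, $\lambda_h(b_M)\to\ell$, and $\chi_h(b_M)$ is bounded. Put $b^*=b+w\ell$. Then $\lambda_{h_0}(b^*)=\ell$ and
\[
\liminf_{M\to\infty}\chi_h(b_M)\ge\chi_{h_0}(b^*)\big(1+w\chi_{h_0}(b^*)\big).
\]
\end{proposition}
\begin{proof}
Let $\cN$ be the stationary process for $(h,b_M)$, with states $\cX_s$, and put $Y=\rho_M*\cN$. Let $\cN^*$ and $\cX^*_s$ be the corresponding objects for $(h_0,b^*)$.

\medskip
\noindent{\sc Step 1}. One point has a small influence.

Let $\varphi(y)=y/(1+y)$. Let $Y^+$ be the process obtained from $Y$ when a point is added at time $0$, together with the extra points $D$ that it creates. We claim that there are constants $\omega_M\to0$ such that
\begin{equation}\label{Infl}
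0\le\E\big(\varphi(Y^+(t))-\varphi(Y(t))\mid\cF_0\big)\le\omega_M,\qquad t\ge0 .
\end{equation}
Fix $T_0$. Given $\cF_0$, let $T\le T_0$ be the time of Lemma~\ref{qb}(a) for the memory function $h_0$ and $f=\cX_0$. Put $n=D[0,T]$, so that $\E(n\mid\cF_0)\le1+\phi T_0$. These $n$ points change $Y(t)$ directly by at most $2n/M$.

At time $T$, the two states differ by a sum of two functions. The one coming from $h_0$ has integral $W=\int_{[0,T]}H_0(T-s)D(\diff s)$, where $H_0$ is the tail of $h_0$. The one coming from $w\rho_M$ has $L^2$ norm at most $CnM^{-1/2}$. We use the Poisson coupling for the first and Inequality~\eqref{Gir} for the second. Given $\cF_T$, the laws of the two processes on $(T,t]$ are then at total variation distance at most
\[
\min(1,L_\Phi W)+CnM^{-1/2}.
\]
Outside an event of probability $C(T_0)/M$, the set $D\cap[0,T]$ is the same as for the memory function $h_0$. So the expectation in~\eqref{Infl} is at most $CT_0^{-1/2}+C(T_0)M^{-1/2}$. Since $T_0$ is arbitrary, the claim follows.

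\medskip
\noindent{\sc Step 2}. The slow variable becomes constant.

We use Formula~\eqref{CO} and stationarity, then~\eqref{Infl} and the fact that $\varphi$ is $1$-Lipschitz. This gives
\begin{align*}
\operatorname{Var}\varphi(Y(0))&=\int_0^\infty\E\Big(\Phi(\cX_0(0))\,\E\big(\varphi(Y^+(t))-\varphi(Y(t))\mid\cF_0\big)^2\Big)\diff t\\
&\le\omega_M\,\E\Big(\Phi(\cX_0(0))\int_0^\infty(Y^+(t)-Y(t))\diff t\Big)=\omega_M\psi_h(b_M).
\end{align*}
By Proposition~\ref{Susc}, this tends to $0$. The variables $Y(0)\le\rho_M*\Pi(0)$ are bounded in $L^2$, and their means tend to $\ell$. Hence $Y(0)\to\ell$ in $L^1$.

The process $\cN$ solves the equation with memory function $h_0$ and input $b_M+wY(t-)$. We apply Lemma~\ref{qb}(c) to $h_0$, divide by $S$ and let $S\to\infty$. The intensity of $\cN\triangle\cN^*$ is therefore at most $C\E|b_M+wY(0)-b^*|$, which tends to $0$. It follows that $\lambda_{h_0}(b^*)=\ell$. Since $\rho_M(t+T)\ge(1+T/M)^{-3}\rho_M(t)$, it also follows that, for every $T$,
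\begin{equation}\label{Conv}
\E\Big(\sup_{u\le T}|\cX_s(u)-\cX^*_s(u)|\Big)\longrightarrow0.
\end{equation}
This expectation does not depend on $s$.

\medskip
\noindent{\sc Step 3}. The gain in susceptibility.

Fix $T$, and put $n=D[0,T]$ and $e(s)=nw\rho_M(s)$. The points of $D\cap[0,T]$ increase the input at each time $s>T$ by at least $e(s)$. We apply~\eqref{Duh} after time $T$, with $f=\cX_T+e(T+\cdot)$ and $N'=\cN$. With Lemma~\ref{Mono}, this gives $\chi_h(b_M)\ge\E(\Phi'(\cX_0(0))(n+Q))$, where
\[
Q=\int_T^\infty\big(\Phi(\cX_s(0)+e(s))-\Phi(\cX_s(0))\big)\,q_T\big(\cX_s+e(s+\cdot)\big)\diff s .
\]
Let $F(f)=\Phi'(f(0))q_T(f)$, with $q_T$ computed for $h_0$, and put $\chi_T=\E(F(\cX_0^*))$. The function $\Phi'$ is uniformly continuous on every half-line $[x,\infty)$, the function $q_T$ is uniformly continuous, and $\sup e\to0$ in probability. Using these facts and~\eqref{Conv}, we get, in probability,
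\[
Q-nw\int_T^\infty\rho_M(s)F(\cX^*_s)\diff s\longrightarrow0.
\]
The integral tends to $\chi_T$ by the mean ergodic theorem. By~\eqref{Conv}, $\Phi'(\cX_0(0))n$ converges in probability to its analogue for $\cN^*$, whose mean is $\chi_T$. Fatou's lemma gives $\liminf\chi_h(b_M)\ge\chi_T(1+w\chi_T)$. Finally $\chi_T\uparrow\chi_{h_0}(b^*)$ as $T\to\infty$.
\end{proof}

\subsection{Non-Uniqueness Theorem}
\begin{theorem}\label{ThPT}
Let $\Phi$ be a smooth sigmoid and let $\alpha>0$.
\begin{enumerate}
\item[(a)] If $\alpha L_\Phi\le1$, the stationary Hawkes process is unique for every input and every memory function of mass $\alpha$.
\item[(b)] If $\alpha L_\Phi>1$, let $x_0<x_1$ be such that $\alpha\Phi'>1$ on $[x_0,x_1]$. There are a completely monotone memory function $h$ of mass $\alpha$ and an input $b$ with two stationary Hawkes processes, of intensities
\[
\lambda_h(b-)\le\Phi(x_0)<\Phi(x_1)\le\lambda_h(b+).
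\]
\end{enumerate}
\end{theorem}
For $\alpha L_\Phi<1$, part~(a) is the theorem of~\cite{BM}.
\begin{proof}
(a) Assume that $d=\lambda_h(b+)-\lambda_h(b-)>0$, and put $x^\pm=b+h*\cN_{b\pm}(0)$. Then
\[
d=\E\big(\Phi(x^+)-\Phi(x^-)\big)\le L_\Phi\E(x^+-x^-)=\alpha L_\Phi d\le d .
\]
Hence $L_\Phi>0$ and, almost surely, $\Phi'=L_\Phi$ on $(x^-,x^+)$. Choose $A$ with $\Phi'<L_\Phi$ on $[b+A,\infty)$, and $\eta>0$ with $h(2\eta)>0$. With positive probability, $\cN_{b+}\setminus\cN_{b-}$ has a point in $(-2\eta,-\eta]$ and, independently, $\cP$ has more than $A/h(\eta)$ atoms in $(0,\Phi(b))\times(-\eta,0)$. Then $b+A<x^-<x^+$, a contradiction. Theorem~\ref{ThU} now gives uniqueness.

(b) Let $J=[\Phi(x_0),\Phi(x_1)]$. For every $h$ of mass at most $\alpha$ and every $A>0$, Markov's inequality gives
\[
\Phi(b)\le\lambda_h(b)\le\Phi(b+A)+\alpha\phi^2/A .
\]
Since $\Phi'$ is positive at $x_0$ and $x_1$, there is a compact interval $I$, independent of $h$, such that $\lambda_h$ is below $J$ to the left of $I$ and above $J$ to its right.

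Say that $h\in\cH$ is \emph{$\Gamma$-steep} if $\chi_h(b)\ge\Gamma$ whenever $\lambda_h(b)\in J$. The null function is $\Gamma_0$-steep, where $\Gamma_0=\min_{[x_0,x_1]}\Phi'>1/\alpha$. Assume that $h_0$ is $\Gamma$-steep, that its mass is at most $\alpha-w$, and that $\Gamma'<\Gamma(1+w\Gamma)$. Then $h_0+w\rho_M$ is $\Gamma'$-steep for large $M$. Indeed, otherwise the compactness of $I$ and $J$ provides a sequence as in Proposition~\ref{Slow}, with $\ell\in J$ and $\chi_h(b_M)<\Gamma'$. The proposition gives $\lambda_{h_0}(b^*)\in J$, so $\chi_{h_0}(b^*)\ge\Gamma$, and its lower bound is contradicted.

Choose $\eta>0$ with $1+\eta<\alpha\Gamma_0$, and put
\[
\Gamma_j=(1+\eta)^j\Gamma_0,\qquad w_j=\alpha\eta(1+\eta)^{-j-1},\qquad j\ge0 .
\]
Then $\sum_jw_j=\alpha$ and $w_j\Gamma_j>\eta$. By induction, we find $M_0,M_1,\ldots$ such that $h_j=\sum_{i<j}w_i\rho_{M_i}$ is $\Gamma_j$-steep for each $j$. The sequence $(h_j)$ increases, uniformly, to a completely monotone memory function $h$ of mass $\alpha$.

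Let $b_j^-<b_j^+$ be the inputs at which $\lambda_{h_j}$ takes the values $\Phi(x_0)$ and $\Phi(x_1)$. They belong to $I$, and $b_j^+-b_j^-\le|J|/\Gamma_j$ by Proposition~\ref{Susc}. Along a subsequence, they have a common limit $b$.

For $c>b$ and large $j$ in this subsequence, $\lambda_h(c)\ge\lambda_{h_j}(c)\ge\Phi(x_1)$. For $c<b$, the minimal processes for $(h_j,c)$ increase to a solution for $(h,c)$. This solution is contained in the minimal one, so it is equal to it. Hence $\lambda_h(c)=\lim_j\lambda_{h_j}(c)\le\Phi(x_0)$. The two stationary processes are $\cN_{b-}$ and $\cN_{b+}$.
\end{proof}

\appendix

\section{Classical results used in the proofs}\label{AppTools}
\subsection*{Stationary sequences}
Let $(\xi_k)$ be a centered stationary sequence, adapted to a stationary filtration $(\cF_k)$, and put $S_n=\xi_1+\cdots+\xi_n$. For $p\ge2$, the inequality of Peligrad, Utev and Wu~\cite{PUW} is
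\begin{equation}\label{PUW}
\Big\|\max_{k\le n}|S_k|\Big\|_p\le C_p\sqrt n\Big(\|\xi_1\|_p+\sum_{j=1}^nj^{-3/2}\|\E(S_j\mid\cF_0)\|_p\Big).
\end{equation}
Assume that the sequence is ergodic and square integrable, and satisfies the Maxwell--Woodroofe condition
\begin{equation}\label{MW}
\sum_{j\ge1}j^{-3/2}\|\E(S_j\mid\cF_0)\|_2<\infty .
\end{equation}
Then $\E(S_n^2)/n$ has a finite limit $\sigma^2$, and $(S_{\lfloor nt\rfloor}/\sqrt n)$ converges in distribution to $\sigma$ times a Brownian motion. See Theorem~1.1 of~\cite{PU}.

\subsection*{Variance of a Poisson functional}
Let $F$ be a square integrable function of $\cP$, and let $\nabla_{v,s}F$ be its increment when the atom $(v,s)$ is added. The martingale representation of~\cite{LP} gives
\begin{equation}\label{CO}
\operatorname{Var}(F)=\int_{\R_+\times\R}\E\Big(\E(\nabla_{v,s}F\mid\cF_s)^2\Big)\diff v\diff s .
\end{equation}

\subsection*{Change of input}
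Let $\Phi$ be Lipschitz with constant $L_\Phi$, and let $f,f'\ge c$ be input functions. By~\cite{Jacod}, the law of $N^{f'}$ on $(0,S]$ has a density $\mathcal L$ with respect to that of $N^f$. Let $\Lambda$ and $\Lambda'$ be the two intensities, computed along the same path. Then $\mathcal L^2\exp(-\int_0^S(\Lambda'-\Lambda)^2/\Lambda)$ is the likelihood ratio for the intensity $\Lambda'^2/\Lambda$, so its mean is at most $1$. Hence
\begin{equation}\label{Gir}
\E\big((\mathcal L-1)^2\big)\le\exp\left(\frac{L_\Phi^2}{\Phi(c)}\int_0^S(f(t)-f'(t))^2\diff t\right)-1 .
\end{equation}
In particular, the total variation distance of the two laws is at most $C\|f-f'\|_{L^2}$.

\section{Uniqueness conditions: a short comparison}\label{AppRev}
Table~\ref{Tab} compares Theorem~\ref{ThU} with the general uniqueness conditions for one Hawkes process. Those of~\cite{BM} do not require any monotonicity. Those of~\cite{Kar} also assume $\alpha\beta<1$, and the second of them allows a discontinuous $\Phi$.

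\begin{table}[ht]
\small
\begin{tabular}{llll}
\toprule
Reference & Activation $\Phi$ & Memory $h$ & Inputs\\
\midrule
\cite{BM} & Lipschitz, $\alpha L_\Phi<1$ & integrable & all\\
\cite{BM} & Lipschitz, bounded & first moment & all\\
\cite{Kar} & monotone, concave modulus $\omega$ & $\int\omega(H)<\infty$ & all\\
\cite{Kar} & monotone & convex, first moment, & all\\
 & & $\log|h'(t)|=o(t)$ & \\
\cite{RV} & continuous, subcritical growth & exponential & all\\
Theorem~\ref{ThU} & monotone, continuous, $\alpha\beta<1$ & non-increasing & co-countable\\
\bottomrule
\end{tabular}
\medskip
\caption{Uniqueness of stationary Hawkes processes}\label{Tab}
\end{table}

The critical linear processes of~\cite{BM2} have a continuum of stationary versions. They satisfy $\alpha\beta=1$ and have no spontaneous activity, so they lie outside the class of~\cite{RV}. The examples of Theorem~\ref{ThPT} belong to this class, and their intensities are bounded above and away from zero.

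\end{document}
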